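\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Regularity for nonlocal, nonsymmetric equations]
{A short proof of regularity for nonlocal, nonsymmetric equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $C^\alpha$ and $C^{1,\alpha}$ estimates of
Chang Lara and D\'avila for fully nonlinear integro-differential equations
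whose kernels have an even part of order $\sigma$ and an odd part of lower
order $\tau$. The constants stay bounded as $\sigma\to2$ and $\tau\to1$.
We touch a supersolution from below with Gaussians. One elementary
inequality at the contact point and one use of Vitali's lemma then replace
the ABP estimate, the construction of a barrier and the Calder\'on--Zygmund
decomposition. Two of the original assumptions are not needed, and the
H\"older exponent does not depend on the odd part.
\end{abstract}

\maketitle

\section{Introduction}

A stochastic process that moves by jumps, with intensity $K(y)$ for a jump
of displacement $y$, leads to the operator
\[
Lu(x)=P.V.\int_{\R^n}(u(x+y)-u(x))K(y)\,dy .
\]
When two opponents control the intensity, the value of their game solves an
equation of the form
\[
Iu:=\inf_\xi\sup_\zeta L_{\xi\zeta}u=f .
\]
The even part of each kernel produces diffusion, and the odd part acts like
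a drift. Chang Lara and D\'avila \cite{CD} proved interior $C^\alpha$ and
$C^{1,\alpha}$ estimates when the even part has order $\sigma$ and the odd
part has order $\tau<\min(1,\sigma)$. Our purpose is to give a simpler proof
of their estimates.

The difficulty is to keep the constants bounded as $\sigma\to2$, where the
result becomes the elliptic theorem of Krylov and Safonov \cite{KS}. The
earlier arguments of \cite{BK,S} do not do this. The first uniform estimate
is due to Caffarelli and Silvestre \cite{CS}, for even kernels. Their proof,
like that of \cite{CD}, has three stages:
\begin{enumerate}
\item[(A)] an estimate in measure, from a nonlocal ABP inequality for the
convex envelope;
\item[(B)] the construction of a barrier, which localizes this estimate;
\item[(C)] a further covering argument, iterated to give an $L^\e$ bound.
\end{enumerate}
The work closest to ours is that of Schwab and Silvestre \cite{SS}, which
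also treats parabolic equations and far more general kernels. It removes
the convex envelope from (A) and keeps the three stages. For second order
equations, Mooney \cite{M} and Sen \cite{Sen} avoid (C) by an argument
based on the area formula, and \cite{LMM} presents a proof of (A) by
duality for linear equations. These three papers do not treat nonlocal
equations.

Here we look at a minimum point of $\log(1+u)+|\cdot-z|^2$, where $u\ge0$
is a supersolution. The inequality $e^t-1\ge t+\frac12(t^+)^2$ shows at once
that this point is near $z$ and that the function grows at most
quadratically, on average, in some ball around it. The first fact makes (B)
unnecessary. The second gives, by Vitali's lemma, an estimate in measure
for an arbitrary set of centers $z$. We then add these estimates over the
dyadic layers of the distance to a sublevel set, and this sum replaces (C).
Besides basic real analysis, Vitali's lemma is the only result that we
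quote. We do not use or reprove the ABP estimate, the $L^\e$ bound or the
existence theory of \cite{CD}.

Several ingredients are borrowed. Comparing the centers of test functions
with their contact points goes back to Cabr\'e \cite{Ca} and Savin
\cite{Sa}. The choice of a good radius at a contact point comes from
\cite{CS}. The fact that close contact points have close centers is used in
\cite{SS} and in \cite[Lemma 3.1]{DS}. For second order equations,
Trudinger localized the contact set by means of the gradient term in the
equation for $\log u$; see \cite{T} and \cite[Theorem 9.22]{GT}. The
Gaussian is also Hopf's classical barrier. Working at the scale of the
distance to a set is familiar from the ink spots argument, and counting
disjoint ranges of values is De Giorgi's idea \cite{DG}. What we add is the
nonlocal computation in Lemma \ref{contact} and its combination with the
sum over layers in Lemma \ref{point}. The remaining steps are standard, and
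we prove them for completeness.

Section \ref{prelim} contains the definitions and Section \ref{results} the
statements. Section \ref{qual} gives two facts about viscosity solutions.
The new argument occupies Sections \ref{seccontact} and \ref{secpoint}. We
deduce the $C^\alpha$ estimate in Section \ref{holder} and the
$C^{1,\alpha}$ estimate in Section \ref{gradient}.

\section{Preliminaries and Viscosity Solutions}\label{prelim}

All functions are measurable, $\|u\|_\infty$ is the supremum of $|u|$ over
$\R^n$, and $\omega=|\partial B_1|$. We write $t^\pm=\max(\pm t,0)$.

\subsection{The kernels.}
Let $0<\sigma<2$, $0<\tau<\min(1,\sigma)$, $0<\lambda\le\Lambda$ and $b>0$.
As in \cite{CD}, the class
$\tilde\cL_0=\tilde\cL_0(\sigma,\tau,\lambda,\Lambda,b)$ consists of the
operators $L$ whose kernel $K$ is nonnegative and has even and odd parts
satisfying
\begin{equation}\label{class}
\frac{(2-\sigma)\lambda}{|y|^{n+\sigma}}\le K_e(y)\le
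\frac{(2-\sigma)\Lambda}{|y|^{n+\sigma}},
\qquad
|K_o(y)|\le\frac{(1-\tau)b}{|y|^{n+\tau}} .
\end{equation}
Since $K(y)\le K(y)+K(-y)=2K_e(y)$, and odd functions integrate to zero
over annuli, we have
\begin{equation}\label{upper}
K\le\frac{4\Lambda}{|y|^{n+\sigma}},\qquad
\int_{B_r}|y|^2K\le\omega\Lambda r^{2-\sigma},\qquad
\int_{B_r}|y||K_o|\le\omega b\,r^{1-\tau}.
\end{equation}
By Taylor's formula, for $\varphi\in C^2(\bar B_r(x))$ and $0<\e<r$,
\begin{equation}\label{taylor}
\Big|\int_{B_r\sm B_\e}(\varphi(x+y)-\varphi(x))K(y)\,dy\Big|
\le\omega\|\varphi\|_{C^2}\big(\Lambda r^{2-\sigma}+b\,r^{1-\tau}\big).
\end{equation}

\subsection{Nonlinear operators.}
An operator of inf-sup type over a family $\cL\subseteq\tilde\cL_0$ is
$I=\inf_\xi\sup_\zeta L_{\xi\zeta}$ with all $L_{\xi\zeta}\in\cL$. Examples
are the extremal operators $\cM^+_\cL=\sup_{L\in\cL}L$ and
$\cM^-_\cL=\inf_{L\in\cL}L$. For bounded $u$ we also use the truncations
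\[
L^\e u(x)=\int_{\R^n\sm B_\e}(u(x+y)-u(x))K(y)\,dy,\qquad
I^\e=\inf_\xi\sup_\zeta L^\e_{\xi\zeta}.
\]

\subsection{Viscosity solutions.}

\begin{definition}\label{visc}
Let $u$ be bounded in $\R^n$ and lower semicontinuous in an open set
$\Omega$. We say that $Iu\le f$ in $\Omega$ if the following holds. Let
$x\in\Omega$, let $U$ be a bounded neighborhood of $x$, and let $P$ be a
quadratic polynomial with $P(x)=u(x)$ and $P<u$ in $U\sm\{x\}$. Then the
test function $v$, equal to $P$ in $U$ and to $u$ elsewhere, satisfies
$Iv(x)\le f(x)$. The inequality $Iu\ge f$ is defined symmetrically, and
$Iu=f$ means that both hold.
\end{definition}

This is the definition of \cite{CD}, except that we ask nothing of $u$ on
$\partial\Omega$. All equations below are understood in this sense.

\subsection{Scaling.}\label{scaling}
Let $0<s\le1$. The map $K\mapsto s^{n+\sigma}K(s\,\cdot)$ preserves
\eqref{class}, with $b$ replaced by $s^{\sigma-\tau}b$. Therefore, if
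$\cM^-_{\tilde\cL_0}u\le C_0$ in $\Omega$, then $u_s=u(x_0+s\,\cdot)$
satisfies $\cM^-_{\tilde\cL_0}u_s\le s^\sigma C_0$ in $(\Omega-x_0)/s$,
where the new class may be taken with any parameter
$b'\ge s^{\sigma-\tau}b$. In particular we may keep $b'=b$. The same applies
to $\cM^+_{\tilde\cL_0}u=-\cM^-_{\tilde\cL_0}(-u)$.

\section{Statement of Results}\label{results}

Given $\sigma_0,m>0$, we assume throughout that
\begin{equation}\tag{H}
\sigma_0\le\sigma<2,\qquad 0<\tau<1,\qquad \sigma-\tau\ge m .
\end{equation}
A constant is \emph{universal} if it depends only on $n$, $\lambda$,
$\Lambda$ and $\sigma_0$.

\begin{theorem}\label{ca}
There is a universal $\alpha\in(0,1)$ with the following property. If $u$
is bounded in $\R^n$, $C_0\ge0$, and
\[
\cM^+_{\tilde\cL_0}u\ge-C_0\quad\text{and}\quad
\cM^-_{\tilde\cL_0}u\le C_0\quad\text{in }B_1,
\]
then
\[
\|u\|_{C^\alpha(B_{1/2})}\le C(\|u\|_\infty+C_0),
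\]
where $C$ depends only on $n,\lambda,\Lambda,\sigma_0,m$ and $b$.
\end{theorem}

Test functions satisfy
$\cM^-_{\tilde\cL_0}v\le Iv\le\cM^+_{\tilde\cL_0}v$, even if the kernels of
$I$ are allowed to depend on $x$. This gives the next statement.

\begin{corollary}
If $I$ is of inf-sup type over $\tilde\cL_0$ and $Iu=f$ in $B_1$, with $u$
and $f$ bounded, then the estimate above holds with $C_0=\sup_{B_1}|f|$.
\end{corollary}

Given $\rho_0,\Lambda_1>0$, let $\cL_1$ consist of the operators in
$\tilde\cL_0$ such that
\begin{equation}\label{L1}
\int_{\R^n\sm B_{\rho_0}}|K(y)-K(y-h)|\,dy\le\Lambda_1|h|
\quad\text{for }|h|\le\rho_0/2 .
\end{equation}

\begin{theorem}\label{c1a}
There are universal $\alpha,\bar\rho>0$ with the following property. Let
$\rho_0\le\bar\rho$ and let $I$ be of inf-sup type over $\cL_1$. If $u$ is
bounded in $\R^n$ and $Iu=0$ in $B_1$, then
\[
\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\|u\|_\infty,
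\]
where $C$ depends only on $n,\lambda,\Lambda,\sigma_0,m,b,\rho_0$ and
$\Lambda_1$.
\end{theorem}

These are the three results of \cite[Section 3]{CD}. There one also assumes
$\tau\ge\tau_0>0$ and $b(1-\tau)\le\lambda A_0(2-\sigma)$, and the exponent
depends on $m$.

\begin{remark}
The constant $C$ in Theorem \ref{ca} must depend on $b$, even under these
extra assumptions. Take $\sigma=3/2$, $c=\frac\lambda2\min(1,A_0)$,
$b=c/(1-\tau)$ and
\[
K_\pm(y)=\tfrac\lambda2|y|^{-n-3/2}
\pm c\operatorname{sign}(y_1)|y|^{-n-\tau}\chi_{B_1}(y).
\]
For $u=\tanh(kx_1)$ we have $L_\pm u\to\pm\infty$ uniformly in $B_1$ as
$\tau\to1$. So for each $k>0$ the hypotheses hold with $C_0=0$ once $\tau$
is close to $1$.
\end{remark}

\section{Qualitative properties}\label{qual}

We first restate Definition \ref{visc} so that the operator acts on $u$
itself. We then treat the difference of two solutions, which is needed only
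for Theorem \ref{c1a}. In this section $I$ is of inf-sup type over
$\cL\subseteq\tilde\cL_0$.

\subsection{Truncated operators.}

\begin{lemma}\label{trunc}
Let $u$ be bounded in $\R^n$ and lower semicontinuous in $\Omega$. Then
$Iu\le f$ in $\Omega$ if and only if
\[
\limsup_{\e\to0}I^\e u(x)\le f(x)
\]
at every $x\in\Omega$ where a $C^2$ function touches $u$ locally from
below. The symmetric statement holds for subsolutions.
\end{lemma}

\begin{proof}
Let $Iu\le f$ and let $\varphi$ touch $u$ from below at $x$. In Definition
\ref{visc} take $U=B_\e(x)$ with $\e$ small, and let $P$ be the second order
Taylor polynomial of $\varphi$ minus $|\cdot-x|^2$. The test function $v_\e$
satisfies $Iv_\e(x)\le f(x)$, and $Iv_\e(x)-I^\e u(x)\to0$ by
\eqref{taylor}. Conversely, any test function $v$ at $x$ satisfies
$I^\e v(x)\le I^\e u(x)$ because the kernels are nonnegative, and
$I^\e v(x)\to Iv(x)$ by \eqref{taylor}.
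\end{proof}

If $\psi$ is bounded and vanishes in $\Omega$, then $u$ and $u+\psi$ are
touched at the same points of $\Omega$. The lemma then gives, in $\Omega$,
\begin{equation}\label{cut}
\cM^-_\cL u\le f\quad\Longrightarrow\quad
\cM^-_\cL(u+\psi)\le f+\sup_{L\in\cL}|L\psi| .
\end{equation}

\subsection{The difference of two solutions.}
The proof is by the usual doubling of variables; see for instance \cite{BI}.

\begin{lemma}\label{diff}
Let $u,v$ be bounded in $\R^n$ and continuous in $\Omega$. If
$Iu\ge0$ and $Iv\le0$ in $\Omega$, then $\cM^+_\cL(u-v)\ge0$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\varphi\in C^2$ touch $w=u-v$ from above at $x_0\in\Omega$. After
adding $|\cdot-x_0|^2$ to $\varphi$, the contact is strict in some ball
$B=\bar B_{2r_0}(x_0)\subset\Omega$. Let $(x_j,x_j')$ maximize
\[
u(x)-v(x')-\varphi(x)-j|x-x'|^2
\]
over $B\times B$. The maximum is nonnegative. Hence $|x_j-x_j'|\to0$ and
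$w\ge\varphi$ at every limit point, so $x_j,x_j'\to x_0$. For large $j$, a
$C^2$ function touches $u$ from above at $x_j$, and another touches $v$ from
below at $x_j'$. Put $D_j(y)=u(x_j+y)-u(x_j)-v(x_j'+y)+v(x_j')$. By Lemma
\ref{trunc},
\[
0\le\liminf_{\e\to0}\big(I^\e u(x_j)-I^\e v(x_j')\big)
\le\liminf_{\e\to0}\,\sup_{L\in\cL}\int_{\R^n\sm B_\e}D_jK .
\]
For $|y|<r\le r_0$, maximality gives $D_j(y)\le\varphi(x_j+y)-\varphi(x_j)$.
So by \eqref{taylor},
\[
\sup_{L\in\cL}\int_{\R^n\sm B_r}D_jK\ge
-\omega\|\varphi\|_{C^2(B)}\big(\Lambda r^{2-\sigma}+b\,r^{1-\tau}\big).
\]
The $D_j$ are uniformly bounded, and they tend to $w(x_0+\cdot)-w(x_0)$ in
$L^1_{loc}$ by continuity of translations. By the first bound in
\eqref{upper}, the left side tends to $\sup_{L\in\cL}L^rw(x_0)$ as
$j\to\infty$. Now let $r\to0$ and apply Lemma \ref{trunc}.
\end{proof}

\section{Contact Estimate}\label{seccontact}

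Suppose for a moment that $u\ge0$ satisfies a uniformly elliptic inequality
$a_{ij}u_{ij}\le1$. Then $w=\log(1+u)$ satisfies
$a_{ij}w_{ij}+\lambda|\nabla w|^2\le1$. Where a paraboloid of fixed opening
touches $w$ from below, this bounds both $\nabla w$ and $D^2w$. In this
section we prove the nonlocal form of this observation.

From here through Lemma \ref{osc} we fix $b=\lambda/4$ and write
$\cM^\pm=\cM^\pm_{\tilde\cL_0}$. General $b$ will follow by scaling.

\begin{lemma}\label{lower}
There is a radial nonincreasing function $K_*\ge0$, vanishing outside
$B_1$, such that $K\ge K_*$ for every kernel in $\tilde\cL_0$ and
$\lambda\omega/4\le\int|y|^2K_*<\infty$.
\end{lemma}

\begin{proof}
Let $a=\min(1,4-2\sigma)$. For $|y|<a^2$ we have $|y|^{\sigma-\tau}\le a$.
This is clear if $a=1$, and otherwise it holds because $\sigma-\tau>1/2$.
Hence in $B_{a^2}$ the odd part $|K_o|$ is at most
\[
K_*(y):=\tfrac\lambda2(2-\sigma)|y|^{-n-\sigma}\chi_{B_{a^2}}(y),
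\]
while $K_e\ge2K_*$. Finally, $\int|y|^2K_*=\frac{\lambda\omega}2a^a$ and
$a^a\ge e^{-1/e}>1/2$.
\end{proof}

For $u\ge0$ and $z\in\R^n$ we write
\[
\Psi_z(y)=\log(1+u(y))+|y-z|^2,\qquad g_z=\Psi_z-\inf_{\R^n}\Psi_z\ge0 .
\]

\begin{lemma}\label{contact}
Let $u\ge0$ in $\R^n$ and $\cM^-u\le1$ in $\Omega$. Suppose that $\Psi_z$
attains its minimum over $\R^n$ at $x\in\Omega$. Then, for a universal
$C_1$ and some $r\in(0,1]$,
\[
|x-z|\le C_1\qquad\text{and}\qquad\int_{B_r(x)}g_z\le C_1r^2|B_r| .
\]
\end{lemma}

\begin{proof}
Put $p=2(z-x)$ and $g(y)=g_z(x+y)$. Then
\[
\frac{u(x+y)-u(x)}{1+u(x)}=e^{t(y)}-1,
\qquad\text{where }t(y)=g(y)+p\cdot y-|y|^2 .
\]
The function $e^{\Psi_z(x)-|\cdot-z|^2}-1$ touches $u$ from below at $x$. By
Lemma \ref{trunc}, for each small $\e$ there is a kernel $K$ in
$\tilde\cL_0$ with
\begin{equation}\label{eqn}
\int_{\R^n\sm B_\e}(e^{t}-1)K\le2 .
\end{equation}
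Outside $B_1$ we use $e^t-1\ge-1$. In $B_1$ we have
$(p\cdot y)^+\le t^++|y|^2$, and so
\[
e^t-1\ge t+\tfrac12(t^+)^2
\ge\Big[g+\tfrac14\big((p\cdot y)^+\big)^2\Big]+p\cdot y-2|y|^2 .
\]
Insert these bounds in \eqref{eqn}. The bracket is nonnegative, so there we
may replace $K$ by $K_*$. The other terms are controlled by \eqref{upper},
since only $K_o$ contributes to the integral of $p\cdot y$. Letting
$\e\to0$, and using that $K_*$ is radial, we get
\[
\int gK_*+\frac{|p|^2}{8n}\int|y|^2K_*\le C(1+|p|)
\]
with $C$ universal. By Lemma \ref{lower}, both $|p|$ and $\int gK_*$ are
universally bounded. Thus, for a large universal $C_1$, we have
$|x-z|\le C_1$ and
\[
0>\int(g-C_1|y|^2)K_*\,dy
=\int_0^\infty\!\!\int_{\{K_*>\mu\}}(g-C_1|y|^2)\,dy\,d\mu .
\]
One of the inner integrals is negative, and its domain is a ball $B_r$ with
$r\le1$. This is the required radius.
\end{proof}

\section{Point Estimate}\label{secpoint}

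We now show that a nonnegative supersolution which is at least $1$ in half
of $B_1$ is bounded away from zero in all of $B_1$. We use Vitali's lemma
\cite[Section 1.5]{EG}: any family of closed balls with positive, uniformly
bounded radii has a countable disjoint subfamily whose concentric fivefold
enlargements cover the union of the family.

\begin{lemma}\label{measure}
There are universal $M,C_2>1$ with the following property. Let $u\ge0$ in
$\R^n$ and $\cM^-u\le1$ in $B_4$. Let $0<\rho\le2$, and let
$V\subseteq B_1$ be a measurable set such that $B_\rho(z)$ meets
$\{u\le1\}$ for every $z\in V$. Then
\[
|V|\le C_2\,\big|\{u\le M\}\cap(V+B_{\rho/4})\big| .
\]
\end{lemma}

\begin{proof}
Let $R=4(C_1+1)$. Replace $u$ by $u(\frac\rho R\,\cdot)$ and $V$ by
$\frac R\rho V$, so that $\rho$ becomes $R$. The inequality $\cM^-u\le1$
now holds in $\Omega=B_{4R/\rho}$, which contains $\bar B_{R+1}(z)$ for
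every $z\in V$.

For $z\in V$, the function $\Psi_z$ is less than $1+R^2$ somewhere in
$B_R(z)$, and it is at least $(R+1)^2$ outside $B_{R+1}(z)$. By lower
semicontinuity it attains its minimum over $\R^n$ at some $x_z\in\Omega$.
Let $r_z$ be the radius given by Lemma \ref{contact}, and put
$D_z=\bar B_{r_z/10}(x_z)$.

That lemma gives $D_z\subset B_{R/4}(z)$ and
$\int_{D_z}g_z\le10^nC_1|D_z|$. So $g_z\le2\cdot10^nC_1$ in at least half of
$D_z$. Since $\log(1+u)\le\Psi_z\le g_z+1+R^2$, there is a universal $M$
such that
\begin{equation}\label{half}
|D_z|\le2\,|\{u\le M\}\cap D_z| .
\end{equation}

Next we claim that, for $z,z'\in V$ and a universal $C$,
\begin{equation}\label{close}
|x_{z'}-x_z|\le r_z/2\quad\Longrightarrow\quad|z'-z|\le Cr_z .
\end{equation}
Indeed, $g_z-g_{z'}$ is affine with gradient $2(z'-z)$, and it is
nonnegative at $x_{z'}$. As $g_z,g_{z'}\ge0$, it follows that
$g_z(y)\ge2\big((z'-z)\cdot(y-x_{z'})\big)^+$. Integrating over
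$B_{r_z/2}(x_{z'})\subseteq B_{r_z}(x_z)$ gives
$c(n)|z'-z|r_z^{n+1}\le C_1r_z^2|B_{r_z}|$, which proves \eqref{close}.

By Vitali's lemma there are disjoint balls $D_{z_i}$ such that every $x_z$
lies within $r_{z_i}/2$ of some $x_{z_i}$. By \eqref{close}, the balls
$\bar B_{Cr_{z_i}}(z_i)$ cover $V$. Using \eqref{half}, we conclude that
\[
|V|\le(10C)^n\sum_i|D_{z_i}|
\le2(10C)^n\big|\{u\le M\}\cap(V+B_{R/4})\big| .\qedhere
\]
\end{proof}

\begin{lemma}\label{point}
There is a universal $\theta\in(0,1)$ such that if
\begin{enumerate}
\item[(i)] $u\ge0$ in $\R^n$,
\item[(ii)] $\cM^-u\le\theta$ in $B_4$,
\item[(iii)] $|\{u\ge1\}\cap B_1|\ge|B_1|/2$,
\end{enumerate}
then $u>\theta$ in $B_1$.
\end{lemma}

\begin{proof}
Let $\theta=M^{-N}$, with an integer $N>6\cdot2^nC_2$, and suppose that
$u\le\theta$ at some point of $B_1$. Fix $t\in[\theta,1)$ and let
$d=\dist(\cdot,\{u\le t\})$. In $\{u>t\}\cap B_1$ we have $d<2$, and also
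$d>0$ by lower semicontinuity. So this set is the union of the layers
\[
V_\rho=\{z\in B_1:\rho/2\le d(z)<\rho\},\qquad\rho=2,1,\tfrac12,\dots
\]
Lemma \ref{measure} applies to $u/t$ and to each layer. The set
$V_\rho+B_{\rho/4}$ is contained in $B_2\cap\{\rho/4<d<2\rho\}$. Hence
$u>t$ there, and no point lies in more than three of these sets. Adding
over $\rho$, we find
\[
\tfrac12|B_1|\le|\{u>t\}\cap B_1|\le3C_2\,|\{t<u\le Mt\}\cap B_2| .
\]
For $t=M^{-1},\dots,M^{-N}$ the sets on the right are disjoint. Therefore
$N|B_1|\le6C_2|B_2|$, contrary to the choice of $N$.
\end{proof}

\section{H\"older Regularity}\label{holder}

The point estimate reduces the oscillation from one scale to the next. As
in \cite{S,CS}, a small exponent keeps the tails under control.

\begin{lemma}\label{osc}
There is a universal $\alpha\in(0,1)$ such that if $v$ is bounded and
\begin{enumerate}
\item[(i)] $\cM^+v\ge-\theta/2$ and $\cM^-v\le\theta/2$ in $B_5$,
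\item[(ii)] $\osc_{B_{5^{j+1}}}v\le2\cdot5^{\alpha j}$ for all integers
$j\ge0$,
\end{enumerate}
then $|v(x)-v(0)|\le2|x|^\alpha$ for all $x\in\R^n$.
\end{lemma}

\begin{proof}
By dominated convergence we can fix $0<\alpha<\min(1,\sigma_0)$ with
\[
2-\theta\le2\cdot5^{-\alpha}\qquad\text{and}\qquad
8\Lambda\int_{\R^n\sm B_1}\frac{(5|y|)^\alpha-1}{|y|^{n+\sigma_0}}\,dy
\le\frac\theta2 .
\]
It is enough to prove (ii) for $j=-1$. Indeed, $5^\alpha v(\cdot/5)$ then
satisfies (i) and (ii) again, since $\alpha<\sigma$. By induction (ii) holds
for all $j\in\mathbb Z$, and this gives the conclusion.

After changing the sign of $v$ if necessary, we have
$v\ge\frac12(\sup_{B_5}v+\inf_{B_5}v)$ in at least half of $B_1$. Add a
constant so that $\sup_{B_5}v=2$. By (ii), $v\ge0$ in $B_5$, so $v\ge1$ in at
least half of $B_1$. Also by (ii), $v^-(y)\le2(|y|^\alpha-1)$ for $|y|\ge5$.

If $x\in B_4$ and $v^-(x+y)\ne0$, then $|y|>1$ and $|x+y|\le5|y|$. By
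\eqref{upper} and the choice of $\alpha$, it follows that
$|Lv^-|\le\theta/2$ in $B_4$ for all $L\in\tilde\cL_0$. By \eqref{cut}, the
function $v^+=v+v^-$ satisfies $\cM^-v^+\le\theta$ in $B_4$. Lemma
\ref{point} gives $\theta<v\le2$ in $B_1$, and so (ii) holds for $j=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ca}]
Now $b$ is arbitrary. Let
\[
s=\min\Big(\frac1{10},\Big(\frac{\lambda}{4b}\Big)^{1/m}\Big),
\qquad A=\|u\|_\infty+\frac{2C_0}\theta ,
\]
so that $s^{\sigma-\tau}b\le\lambda/4$. We may assume $A>0$. For
$x_0\in B_{1/2}$, Section \ref{scaling} shows that $v=u(x_0+s\,\cdot)/A$
satisfies the hypotheses of Lemma \ref{osc}. Hence
$|u(x)-u(x_0)|\le2As^{-\alpha}|x-x_0|^\alpha$ for all $x$.
\end{proof}

\section{$C^{1,\alpha}$ Regularity}\label{gradient}

We apply Theorem \ref{ca} a finite number of times to the increments
$w_h=u(\cdot+h)-u$, following \cite[Section 5.3]{CC} and \cite{CS,CD}.
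Condition \eqref{L1} controls the contribution of $w_h$ from the region
where $u$ is only bounded.

\begin{proof}[Proof of Theorem \ref{c1a}]
Take $\alpha$ from Theorem \ref{ca}, decreased so that $1/\alpha$ is not an
integer. Let $N=\lceil1/\alpha\rceil$ and $\bar\rho=1/(10N+10)$. Put
\[
\delta=\rho_0,\qquad R_k=1-(5k+1)\delta,\qquad\beta_k=\min(1,k\alpha).
\]
We may assume $\|u\|_\infty=1$. We prove by induction on $k=0,\dots,N$ that
\begin{equation}\label{ind}
|w_h|\le C|h|^{\beta_k}\quad\text{in }B_{R_k},
\quad\text{for }0<|h|\le\delta/2 .
\end{equation}
The case $k=0$ is trivial. Assume \eqref{ind} for some $k\le N$, and write
$R=R_k$.

Since $I$ commutes with translations, Lemma \ref{diff} gives
$\cM^-_{\cL_1}(\pm w_h)\le0$ in $B_R$. Let $0\le\eta\le1$ be a
$\delta^{-1}$-Lipschitz function equal to $1$ in $B_{R-\delta}$ and to $0$
outside $B_R$. Fix $x\in B_{R-3\delta}$ and $L\in\cL_1$, and put
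$G(y)=(1-\eta(x+y))K(y)$, which vanishes in $B_{2\delta}$. By \eqref{L1} and
\eqref{upper},
\begin{align*}
\big|L\big((1-\eta)w_h\big)(x)\big|
&=\Big|\int u(x+y)\big(G(y-h)-G(y)\big)\,dy\Big|\\
&\le\int_{\R^n\sm B_\delta}
\Big(|K(y-h)-K(y)|+\frac{|h|}\delta K(y)\Big)dy\le C|h| .
\end{align*}
By \eqref{cut} and the inclusion $\cL_1\subseteq\tilde\cL_0$, we get
$\cM^-_{\tilde\cL_0}(\pm\eta w_h)\le C|h|$ in $B_{R-3\delta}$. Moreover
$\|\eta w_h\|_\infty\le C|h|^{\beta_k}$ by \eqref{ind}. Theorem \ref{ca},
rescaled to balls of radius $\delta$, yields
\begin{equation}\label{gain}
\|w_h\|_{C^\alpha(B_{R-4\delta})}\le C|h|^{\beta_k}.
\end{equation}

Suppose $k<N$, and let $\gamma=(k+1)\alpha\ne1$ and $x\in B_{R_{k+1}}$. From
\eqref{gain} and the identity $2w_h(x)=w_{2h}(x)-(w_h(x+h)-w_h(x))$ we
obtain
\[
|w_h(x)|\le\tfrac12|w_{2h}(x)|+C|h|^\gamma .
\]
Apply this to $h,2h,\dots,2^{j-1}h$, where $\delta/2<2^j|h|\le\delta$. The
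result is
\[
|w_h(x)|\le2^{1-j}+C|h|^\gamma\sum_{i=0}^{j-1}2^{i(\gamma-1)}
\le C|h|^{\min(1,\gamma)},
\]
which is \eqref{ind} for $k+1$.

Finally, $\beta_N=1$ and $R_N-4\delta\ge1/2$. So \eqref{gain} with $k=N$
bounds the difference quotients $w_h/|h|$ in $C^\alpha(B_{1/2})$. By the
Arzel\`a--Ascoli theorem, the first derivatives of $u$ exist and satisfy
the same bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BI}
G. Barles, C. Imbert. {\em Second-order elliptic integro-differential
equations: viscosity solutions' theory revisited.} Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire 25 (2008), 567--585.

\bibitem{BK}
R. F. Bass, M. Kassmann. {\em H\"older continuity of harmonic functions with
respect to operators of variable order.} Comm. Partial Differential
Equations 30 (2005), 1249--1259.

\bibitem{Ca}
X. Cabr\'e. {\em Nondivergent elliptic equations on manifolds with
nonnegative curvature.} Comm. Pure Appl. Math. 50 (1997), 623--665.

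\bibitem{CC}
L. Caffarelli, X. Cabr\'e. {\em Fully nonlinear elliptic equations.} Amer.
Math. Soc. Colloq. Publ. 43, Providence, RI, 1995.

\bibitem{CS}
L. Caffarelli, L. Silvestre. {\em Regularity theory for fully nonlinear
integro-differential equations.} Comm. Pure Appl. Math. 62 (2009), 597--638.

\bibitem{CD}
H. Chang Lara, G. D\'avila. {\em Regularity for solutions of nonlocal,
nonsymmetric equations.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29
(2012), 833--859. arXiv:1106.6070.

\bibitem{DG}
E. De Giorgi. {\em Sulla differenziabilit\`a e l'analiticit\`a delle
estremali degli integrali multipli regolari.} Mem. Accad. Sci. Torino Cl.
Sci. Fis. Mat. Nat. (3) 3 (1957), 25--43.

\bibitem{DS}
D. De Silva, O. Savin. {\em Quasi-Harnack inequality.} arXiv:1803.10183.

\bibitem{EG}
L. C. Evans, R. F. Gariepy. {\em Measure theory and fine properties of
functions.} CRC Press, Boca Raton, FL, 1992.

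\bibitem{GT}
D. Gilbarg, N. S. Trudinger. {\em Elliptic partial differential equations of
second order.} Second edition, Springer, Berlin, 1983.

\bibitem{KS}
N. V. Krylov, M. V. Safonov. {\em A property of the solutions of parabolic
equations with measurable coefficients.} Izv. Akad. Nauk SSSR Ser. Mat. 44
(1980), 161--175.

\bibitem{LMM}
A. Loher, C. Mooney, C. Mouhot, L. Niebel, L. Silvestre, Y. Zhu. {\em An
Aleksandrov estimate for kinetic equations with rough coefficients.}
arXiv:2610.13921.

\bibitem{M}
C. Mooney. {\em A proof of the Krylov--Safonov theorem without
localization.} Comm. Partial Differential Equations 44 (2019), 681--690.

\bibitem{Sa}
O. Savin. {\em Small perturbation solutions for elliptic equations.} Comm.
Partial Differential Equations 32 (2007), 557--578.

\bibitem{SS}
R. W. Schwab, L. Silvestre. {\em Regularity for parabolic
integro-differential equations with very irregular kernels.} Anal. PDE 9
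(2016), 727--772.

\bibitem{Sen}
A. Sen. {\em A global proof of the weak Harnack inequality for parabolic
equations in non-divergence form.} arXiv:2606.05063.

\bibitem{S}
L. Silvestre. {\em H\"older estimates for solutions of integro-differential
equations like the fractional Laplace.} Indiana Univ. Math. J. 55 (2006),
1155--1174.

\bibitem{T}
N. S. Trudinger. {\em Local estimates for subsolutions and supersolutions of
general second order elliptic quasilinear equations.} Invent. Math. 61
(1980), 67--79.

\end{thebibliography}
\end{document}
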